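# Critical growth problems with jumping nonlinearities beyond the linking regions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge4$, be a bounded domain, and let $p=2N/(N-2)$ and $a,b>0$. We study

$$-\Delta u=bu^+-au^-+|u|^{p-2}u,\qquad u\in X:=H^1_0(\Omega).\tag{P}$$

Write $|\cdot|_q$ for the $L^q$ norm, $\|u\|=|\nabla u|_2$, and $g(s)=bs^+-as^-$. Set

$$\Phi(u)=\int u\,g(u),\qquad I(u)=\|u\|^2-\Phi(u),\qquad E(u)=\tfrac12I(u)-\tfrac1p|u|_p^p .$$

A solution of (P) has energy $E(u)=|u|_p^p/N$. Let $S$ be the best Sobolev constant and $c^*=S^{N/2}/N$. Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues. The Dancer–Fučík spectrum $\Sigma$ is the closed set of pairs $(a,b)$ for which

$$-\Delta w=bw^+-aw^-,\qquad w\in X,\tag{1}$$

has a nonzero solution. A *type (I) region* is a component of $(0,\infty)^2\setminus\Sigma$ that meets the diagonal.

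### Previous results

If $\min(a,b)<\lambda_1$, then (P) has a one-signed solution by Brezis–Nirenberg [7]. For $a=b$, Capozzi–Fortunato–Palmieri [8] found a nontrivial solution unless $N=4$ and $a$ is an eigenvalue. That case was treated by Fortunato–Jannelli [14] for symmetric domains, including balls, and by Clapp–Weth [9] for low multiplicity. The recent preprint of He–Liu–Wei–Wu [17] addresses it for all smooth domains.

In the square $Q_l=(\lambda_{l-1},\lambda_{l+1})^2$, $l\ge2$, Schechter [23] constructed decreasing curves $b=\nu_{l-1}(a)$ and $b=\mu_l(a)$ in $\Sigma$, with $\nu_{l-1}\le\mu_l$. Points of $Q_l$ strictly below the first curve or strictly above the second are not in $\Sigma$.

**Theorem (Perera–Sportelli [22]).** *Let $(a,b)\in Q_l$. Then (P) has a nontrivial solution if $N\ge4$ and $b<\nu_{l-1}(a)$, or if $N\ge5$ and $b\ge\mu_l(a)$.*

This theorem has been carried over to other operators [3, 13, 20]. To my knowledge it is still the best result for (P) with $a\neq b$; compare [3, Remark 1.6].

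### New results

In dimension four we use the following condition.

**(F)** *Equation (1) has at most finitely many solutions of norm one, and $(a,b)\ne(\lambda_1,\lambda_1)$.*

Condition (F) holds whenever $(a,b)\notin\Sigma$. It also holds throughout $Q_l$ if $\lambda_l$ is simple (Section 3). Put $V=|\Omega|^{2/N}$ and $\Lambda=\max(a,b)$.

**Theorem 1.** *There is an open set $\mathcal E\subset(0,\infty)^2$ with the following property. If $(a,b)\in\mathcal E$, and either $N\ge5$ or (F) holds, then (P) has a solution with $0<E(u)<c^*$. The set $\mathcal E$ contains:*

1. *every type (I) region;*
2. *every $(a,b)\in Q_l$ with $b<\nu_{l-1}(a)$ or $b\ge\mu_l(a)$;*
3. *every $(a,b)$ such that, for some $l\ge1$, $\Lambda<\lambda_{l+1}$ and $(\lambda_l-\min(a,b))V<S(1-\Lambda/\lambda_{l+1})$;*
4. *every $(a,b)$ with $(n+1)|a-b|V<S/2$, where $n$ is the number of eigenvalues below $2\Lambda$, counted with multiplicity.*

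Theorem 1 contains the Perera–Sportelli theorem and improves it in three ways.

* **Dimension four.** The region $b>\mu_l(a)$ is now covered for $N=4$. So is the curve $b=\mu_l(a)$ when $\lambda_l$ is simple.
* **Outside the squares.** Entire type (I) regions are covered for all $N\ge4$. An example is the unbounded region between the trivial lines and the first nontrivial curve of $\Sigma$ [12].
* **Between the curves.** For $N\ge5$, a full neighbourhood of each upper curve and of the diagonal is covered. Since $n\le C_N|\Omega|\Lambda^{N/2}$ by [18], the neighbourhood of the diagonal can be chosen to depend only on $N$ and $|\Omega|$.

For balls we remove every restriction on the parameters.

**Theorem 2.** *If $\Omega$ is a ball and $N\ge4$, then (P) has a nontrivial radial solution for all $a,b>0$ with $a\ne b$. Hence, by [14], it has a nontrivial solution for all $a,b>0$.*

In general domains, some restriction in Theorem 1 is necessary, even arbitrarily close to the diagonal.

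**Theorem 3.** *For each $N\ge4$ there is $\kappa_N>1$ such that, whenever $0<a<b<\kappa_Na$, there is a bounded domain in which (P) has no nontrivial solution with $E(u)\le c^*$.*

The domain in Theorem 3 is open and connected but not smooth, and I do not claim that $(a,b)$ lies in one of its squares. I do not settle whether (P) has a solution, possibly of large energy, for every domain and all $a,b>0$.

Instead of constructing a linking, we show that nonexistence forces certain cones to be contractible. Coning off with a bubble comes from [8]. The proof of item 1 follows the homotopy invariance of critical groups (cf. [11]), and that of item 4 uses an idea from perturbation from symmetry [5]. Theorem 2 is proved by shooting, as in [4]. Theorem 3 combines the Ambrosetti–Prodi obstruction [1] with the anti-maximum principle [10].

## 2. A topological existence criterion

Consider the open cones

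$$A_c=\{u\in X: I(u)<c|u|_p^2\},\qquad Z_t=\{u\in X:\|u\|^2<t\Phi(u)\}.$$

Neither contains $0$. Since $\Phi(u)\le\Lambda V|u|_p^2$ and $S|u|_p^2\le\|u\|^2$, for $0<c<S$ we have

$$Z_t\subset A_c\ \text{ if }(t-1)\Lambda V\le c,\qquad A_c\subset Z_t\ \text{ if }t(1-c/S)\ge1.\tag{2}$$

**Definition.** $\mathcal E$ is the set of $(a,b)\in(0,\infty)^2$ such that $A_c$ is not contractible for some $c\in(0,S)$. The empty set counts as not contractible.

Let $\mathcal Tu=(-\Delta)^{-1}g(u)$. This is a continuous, compact, positively homogeneous map of $X$, and $\nabla\Phi=2\mathcal T$.

**Lemma 4.**

(a) *If $0<t_1<t_2$ and $(ta,tb)\notin\Sigma$ for all $t\in[t_1,t_2]$, then $Z_{t_1}\hookrightarrow Z_{t_2}$ is a homotopy equivalence.*

(b) *If (P) has no solution with $0<E<c^*$, then $A_c\hookrightarrow A_{c'}$ is a homotopy equivalence for $0<c<c'<S$.*

*Proof.* The cones are strict sublevel sets of the $0$-homogeneous $C^1$ functionals $\|u\|^2/\Phi(u)$ and $J(u)=I(u)/|u|_p^2$. By the deformation lemma on the unit sphere of $X$, it suffices to exclude Palais–Smale sequences $(u_k)$ with $\|u_k\|=1$ at the levels concerned.

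(a) At level $t$ we have $u_k-t\mathcal Tu_k\to0$. Compactness of $\mathcal T$ then gives $(ta,tb)\in\Sigma$.

(b) Suppose $J(u_k)\to d\in(0,S)$. Since $1=\Phi(u_k)+J(u_k)|u_k|_p^2$, the norms $|u_k|_p$ stay away from $0$. Let $v_k$ be the positive multiple of $u_k$ with $|v_k|_p^{p-2}=J(u_k)$. Then $(v_k)$ is bounded and $E'(v_k)\to0$. Any weak limit $v$ solves (P) and has $|v|_p^p\le d^{N/2}<S^{N/2}$, so $v=0$. Thus $\Phi(u_k)\to0$, which gives $d\ge S$, a contradiction. ∎

**Proposition 5.** *Assume $N\ge5$, or $N=4$ and (F). There are $t>1$ and $c'\in(0,S)$ such that $A_{c'}\neq\emptyset$, $Z_t\subset A_{c'}$, and this inclusion is homotopic to a constant.*

*Proof.* **Step 1: smoothing.** Let $I_t=\|\cdot\|^2-t\Phi$. Convexity of $\Phi$ gives

$$I_t(v)\le I_t(u)+\|v-t\mathcal Tu\|^2-\|u-t\mathcal Tu\|^2 .\tag{3}$$

So for $u\in Z_t$ the segment from $u$ to $t\mathcal Tu$ lies in $Z_t$. Hence $\mathcal T$ and

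$$P(u)=\mathcal T^{N+1}u\,/\,|\mathcal T^{N+1}u|_p$$

map $Z_t$ into itself and are homotopic to the identity there.

On $Z_2$ we have $\|\mathcal Tu\|\ge\Phi(u)/\|u\|\ge\|u\|/2$ and $\|u\|^2\le2\Lambda V|u|_p^2$. Therefore $|\mathcal T^{N+1}u|_p\ge\|u\|/C$ on $Z_2$. In any bounded domain, $|\mathcal Tu|\le C|x|^{2-N}*|u|$. Applying Young's inequality $N$ times gives $|\mathcal T^Nu|_\infty\le C|u|_1$.

Thus there is $C_0$ such that, for all $t\in(1,2]$ and $w\in P(Z_t)$,

$$|w|_p=1,\qquad |w|_\infty+|\Delta w|_\infty\le C_0,\qquad I(w)\le C_0(t-1).\tag{4}$$

In particular, these functions are uniformly Lipschitz on compact subsets of $\Omega$.

**Step 2: the concentration point.** If $N\ge5$, let $\xi:X\to\Omega$ be a constant map and put $t_0=2$.

Now let $N=4$. The map $u\mapsto-u$ interchanges $a$ and $b$, so we may assume $a\ne\lambda_1$. Then each of the finitely many solutions $w_j$ of (1) with $|w_j|_4=1$ is positive at some point $x_j$. Choose a path in $\Omega$ through these points. By Tietze's theorem applied to the path parameter, there is a continuous $\xi:X\to\Omega$ with values on this path and $\xi(w_j)=x_j$.

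We claim that there are $\kappa>0$ and $t_0\in(1,2]$ such that every $w\in P(Z_{t_0})$ satisfies

$$I(w)\le-\kappa\qquad\text{or}\qquad w(\xi(w))\ge2\kappa.\tag{5}$$

Otherwise there are $u_k\in Z_{1+1/k}$ with $\|u_k\|=1$ such that $y_k=P(u_k)$ satisfies $\liminf I(y_k)\ge0$ and $\limsup y_k(\xi(y_k))\le0$. Write $y_k=\mathcal Tv_k$, where

$$v_k=\mathcal T^Nu_k/|\mathcal T^{N+1}u_k|_p\in Z_{1+1/k}.$$

Along a subsequence, $v_k\to v$ in $X$, and $y_k\to y=\mathcal Tv$ in $X$ and locally uniformly. Since $I(v)\le0\le I(y)$, inequality (3) with $t=1$ forces $v=y$. So $y$ is one of the $w_j$, yet $y(\xi(y))\le0$. This proves (5).

**Step 3: adding a bubble.** Fix $r>0$ so small that the balls $B_r(\xi(w))$ stay in a compact subset of $\Omega$. If $N=4$, require also that $w\ge\kappa$ on $B_r(\xi(w))$ in the second case of (5). One more smallness condition on $r$ is imposed below.

Let $\chi\in C_c^\infty(B_r(0))$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Let $U_\varepsilon$ be the positive multiple of $\chi(x)(\varepsilon^2+|x|^2)^{-(N-2)/2}$ with $|U_\varepsilon|_p=1$. Put $U=U_\varepsilon(\cdot-\xi(w))$ and $\delta=\varepsilon^{(N-2)/2}$. For small $\varepsilon$, the estimates of [7] give

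$$I(U)\le S-h,\qquad h=\begin{cases}c_1\varepsilon^2,&N\ge5,\\ c_1\varepsilon^2|\log\varepsilon|,&N=4,\end{cases}$$

with $c_1>0$. Direct integration gives

$$\int U\le C_Nr^2\delta,\qquad C_N^{-1}\delta\le\int U^{p-1}\le C_N\delta .$$

Let $w\in P(Z_{t_0})$ and $s\ge0$. The function $G(x)=xg(x)$ satisfies $|G(x+y)-G(x)-G(y)|\le2\Lambda|x||y|$. Integrating the mixed gradient term by parts and using (4), we get

$$I(U+sw)\le S-h+s^2I(w)+C_1r^2\delta s,\tag{6}$$

where $C_1$ is independent of $r$ and $\varepsilon$.

Next, the inequality $|x+y|^p\ge|x|^p+|y|^p-C(|x|^{p-1}|y|+|x||y|^{p-1})$ gives

$$|U+sw|_p^p\ge1+s^p-C\delta(s+s^{p-1}).$$

Using $(1-x)^{2/p}\ge1-x$ on $[0,1]$, we obtain $|U+sw|_p^2\ge(1+s^p)^{2/p}-C\delta s$. Hence $D(s):=I(U+sw)-S|U+sw|_p^2$ satisfies

$$D(s)\le-h+s^2I(w)+C\delta s-c_2\min(s^p,s^2)\tag{7}$$

with $c_2>0$.

For $s\ge1$ and small $\varepsilon$, this gives $D(s)\le s^2I(w)^+-h-c_2s^2/2$. For $s\le1$ and small $\varepsilon$, we have $D(s)\le s^2I(w)^+-h/2$ in each of the three possible cases.

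* If $N\ge5$, then $C\delta s-c_2s^p\le C\varepsilon^{N(N-2)/(N+2)}=o(\varepsilon^2)$. Apply (7).
* If $N=4$ and $I(w)\le-\kappa$, then $s^2I(w)+C\delta s\le C\varepsilon^2=o(h)$. Apply (7).
* If $N=4$ and $w\ge\kappa$ on the support of $U$, convexity of $|\cdot|_4^2$ gives
$$|U+sw|_4^2\ge1+2s\int U^3w\ge1+2\kappa\delta s/C_N.$$
Apply (6), having chosen $r$ with $C_1r^2\le2S\kappa/C_N$.

Now fix $\varepsilon$. We have found $c_3\in(0,h]$ such that

$$D(s)\le s^2I(w)^+-c_3(1+s^2)\qquad\text{for all }s\ge0,\ w\in P(Z_{t_0}).$$

**Step 4: the contraction.** Choose $c'\in(0,S)$ with $c'>S-c_3/4$. All the translates $U$ lie in $A_{c'}$. Choose $t\in(1,t_0]$ with $C_0(t-1)\le c_3/2$ and $Z_t\subset A_{c'}$. For $w\in P(Z_t)$,

$$D(s)\le-\tfrac{c_3}2(1+s^2)\le-\tfrac{c_3}4|U+sw|_p^2 .$$

So $U+sw\neq0$, and the segment from $w$ to $U$ lies in $A_{c'}$. To contract $Z_t$, first deform $u$ to $w=P(u)$ and then follow this segment. Finally use $U_\varepsilon(\cdot-\xi(\tau w))$, with $\tau$ going from $1$ to $0$. ∎

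**Proof of the existence statement in Theorem 1.** Suppose there is no solution with $0<E<c^*$. Take $t$ and $c'$ from Proposition 5. By (2), there is $c\in(0,c')$ with $A_c\subset Z_t$. The inclusion $A_c\subset A_{c'}$ is null-homotopic, and it is a homotopy equivalence by Lemma 4(b). So the nonempty set $A_{c'}$ is contractible. By Lemma 4(b) again, every $A_d$ with $0<d<S$ is contractible. Thus $(a,b)\notin\mathcal E$. ∎

## 3. The set $\mathcal E$

**Openness.** Suppose $A_c(a,b)$ is not contractible. If $0<\tau<c/2$ and $|a-a'|,|b-b'|\le\tau/V$, then

$$A_{c-2\tau}(a,b)\subset A_{c-\tau}(a',b')\subset A_c(a,b).$$

If the last set is empty, so is the middle one. Otherwise, Whitehead's theorem for open subsets of a Hilbert space [21] gives a map $\mathbb S^j\to A_c(a,b)$, $j\ge0$, that is not null-homotopic. Its compact image lies in $A_{c-2\tau}(a,b)$ for small $\tau$. So the middle set is not contractible.

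**Items 1 and 2.** We first show that the homotopy type of $Z_1(a,b)$ is locally constant off $\Sigma$. Let $(a,b)\notin\Sigma$, let $\theta>1$ be close to $1$, and let $a'/a,\ b'/b\in[1/\theta,\theta]$. Then

$$Z_{1/\theta}(a,b)\subset Z_1(a',b')\subset Z_\theta(a,b)\subset Z_{\theta^2}(a',b').$$

By Lemma 4(a), both composites of two consecutive inclusions are homotopy equivalences. So the middle inclusion has a left and a right homotopy inverse. Hence $Z_1(a',b')\simeq Z_\theta(a,b)\simeq Z_1(a,b)$.

On the diagonal, $Z_1$ is the negative cone of a quadratic form of finite index. It is therefore empty or homotopy equivalent to a finite-dimensional sphere. Thus $Z_1$ is not contractible at any point of a type (I) region.

Now suppose that $(ta,tb)$ lies in a type (I) region for all $t\in(1,t_2]$. By (2), there are $c\in(0,S)$ and $t_1\in(1,t_2)$ with $Z_{t_1}\subset A_c\subset Z_{t_2}$. Since $Z_t(a,b)=Z_1(ta,tb)$, the composite is a homotopy equivalence between noncontractible spaces. So $A_c$ is not contractible, and $(a,b)\in\mathcal E$. This proves item 1.

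A point of $Q_l$ with $b<\nu_{l-1}(a)$ can be joined to the diagonal, avoiding $\Sigma$, by decreasing its larger coordinate. A point with $b>\mu_l(a)$ can be joined to the diagonal by increasing its smaller coordinate. So both kinds of points lie in type (I) regions. If $b=\mu_l(a)$, then $tb>\mu_l(ta)$ for $t>1$ near $1$, and the preceding paragraph applies. This proves item 2.

**Item 3.** Let $Y$ be the sum of the eigenspaces of $\lambda_1,\dots,\lambda_l$, and let $c=S(1-\Lambda/\lambda_{l+1})$. On $Y\setminus\{0\}$,

$$I(u)\le(\lambda_l-\min(a,b))^+V|u|_p^2<c|u|_p^2.$$

On $Y^\perp$ we have $I(u)\ge c|u|_p^2$. So the orthogonal projection retracts $A_c$ onto $Y\setminus\{0\}$, which is not contractible.

**Item 4.** Put $\tau=|a-b|V$ and $c_0=S/2-(n+1)\tau>0$. Note that $-A_c\subset A_{c+\tau}$. Suppose every $A_c$ with $0<c<S$ is contractible.

A point of $A_{c_0}$ gives an odd map $\mathbb S^0\to A_{c_0+\tau}$. An odd map $\mathbb S^{j-1}\to A_c$ extends over a hemisphere within $A_c$, and then by oddness to a map $\mathbb S^j\to A_{c+\tau}$. By induction we get an odd map $\mathbb S^n\to A_{S/2}\subset Z_2$.

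The cone $Z_2$ misses the orthogonal complement of the first $n$ eigenfunctions. Projecting gives an odd map $\mathbb S^n\to\mathbb R^n\setminus\{0\}$, contrary to the Borsuk–Ulam theorem. This completes the proof of Theorem 1. ∎

**Condition (F) for simple $\lambda_l$.** Let $(a,b)\in Q_l$. Suppose two solutions of (1) have the same projection on the $\lambda_l$-eigenspace. Their difference $z$ solves $-\Delta z=k(x)z$ with $\min(a,b)\le k\le\Lambda$. Split $z=z_1+z_2$ into its spectral parts below and above $\lambda_l$. Testing with $z_2-z_1$ gives

$$\|z_2\|^2-\int kz_2^2=\|z_1\|^2-\int kz_1^2 .$$

The left side is positive definite in $z_2$ and the right side is negative definite in $z_1$, so $z=0$. If $\lambda_l$ is simple, there are thus at most two rays of solutions.

## 4. Balls: proof of Theorem 2

Assume $a<b$, and let $R$ be the radius of the ball. Let $w_\pm$ solve

$$w''+\tfrac{N-1}rw'+g(w)=0,\qquad w(0)=\pm1,\quad w'(0)=0 .$$

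Denote their zeros by $\rho_1^\pm<\rho_2^\pm<\cdots\to\infty$, and put $\rho_0^\pm=0$. These numbers describe the radial Fučík spectrum studied in [2]. We need the following strict ordering.

**Lemma 6.** *For all $k\ge1$, $\rho_k^+<\rho_k^-$.*

*Proof.* Put $g_\pm(s)=\pm g(\pm s)$ and $q(r)=(N-1)(N-3)/(4r^2)$. Since $N\ge4$, we have $q'<0$. The functions $v_\pm=\pm r^{(N-1)/2}w_\pm$ solve $v''+g_\pm(v)-qv=0$.

Let $\theta_\pm$ be their Prüfer angles, so that $\tan\theta=v/v'$ and $\theta(0+)=0$. Then

$$\theta_\pm'=f_\pm(\theta_\pm,q(r)),\qquad f_\pm(\theta,\mu)=\cos^2\theta+\sin\theta\,g_\pm(\sin\theta)-\mu\sin^2\theta .$$

The functions $f_\pm$ are $C^1$. The angle $\theta_\pm$ crosses $k\pi$ exactly once, upwards, at $\rho^\pm_k$.

*The frozen equation.* For a constant $\mu$, let $y_\pm(x,\mu)$ solve

$$y''+g_\pm(y)-\mu y=0,\qquad y(0)=0,\quad y'(0)=1.$$

Let $\Theta_\pm(x,\mu)$ be its Prüfer angle, and put $F_\pm(x,\mu)=\int_0^xy_\pm^2$. The identity $y'^2+yg_\pm(y)-\mu y^2=1$ gives

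$$\partial_x\Theta_\pm=f_\pm(\Theta_\pm,\mu)=(y_\pm^2+y_\pm'^2)^{-1}>0.$$

Differentiating $x=\int_0^{\Theta_\pm}d\theta/f_\pm(\theta,\mu)$ with respect to $\mu$ gives $\partial_\mu\Theta_\pm=-F_\pm\,\partial_x\Theta_\pm$.

We claim that

$$F_-(x,\mu)\ge F_+(x,\mu)\quad\text{for }x>0,\ \text{ with strict inequality if }\mu\ge a.\tag{8}$$

If $\mu\ge a$, then $y_-'=(1+(\mu-a)y_-^2)^{1/2}$, while $|y_+'|\le(1+(\mu-a)y_+^2)^{1/2}$, strictly for small $x>0$. Hence $|y_+|<y_-$ for $x>0$.

If $\mu<a$, both functions consist of sine arches with slope $\pm1$ at their zeros. The lengths of the arches alternate between $\alpha=\pi/\sqrt{a-\mu}$ and $\beta=\pi/\sqrt{b-\mu}<\alpha$, and $y_-$ begins with the long arch. The function $y_-^2-y_+^2$ is odd and $(\alpha+\beta)$-periodic.

On $(0,\frac{\alpha+\beta}2)$ we have $y_-=\frac\alpha\pi\sin\frac{\pi x}\alpha$. On the same interval, $|y_+|$ equals $\frac\beta\pi\sin\frac{\pi x}\beta$ for $x\le\beta$ and $\frac\alpha\pi\sin\frac{\pi(x-\beta)}\alpha$ for $x\ge\beta$. Both expressions are smaller than $y_-$. So $y_-^2-y_+^2$ is positive on the first half-period, and (8) follows.

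*Comparison.* Since $q$ decreases, $0<\theta_\pm(r)\le\Theta_\pm(r,q(r))$. Hence there are unique $C^1$ functions $e_\pm(r)\in(0,r]$ with

$$\Theta_\pm(e_\pm(r),q(r))=\theta_\pm(r).$$

Differentiation gives $e_\pm'=1-|q'|F_\pm(e_\pm,q)$. By (8), the difference $d=e_+-e_-$ satisfies

$$d(0+)=0,\qquad d'\ge|q'|\,\big[F_+(e_-,q)-F_+(e_+,q)\big],$$

with strict inequality for small $r$.

The right side is nonnegative wherever $d\le0$, so $d\ge0$. Strictness then gives $d>0$ for small $r$. Locally on $(0,\infty)$ we have $d'\ge-Cd$, so $d>0$ everywhere.

At $r=\rho_k^-$, the number $e_-(r)$ is the $k$-th positive zero of $y_-(\cdot,q(r))$. In particular $q(r)<a$. This zero is at least the $k$-th positive zero of $y_+(\cdot,q(r))$. Therefore

$$\theta_+(r)=\Theta_+(e_+,q)>\Theta_+(e_-,q)\ge k\pi,$$

and so $\rho_k^+<r$. ∎

*Proof of Theorem 2.* For $\gamma\ge0$, solve

$$u''+\tfrac{N-1}ru'+g(u)+\gamma|u|^{p-2}u=0,\qquad u(0)=-1,\quad u'(0)=0.$$

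The nonlinearity is locally Lipschitz and the usual energy is nonincreasing. So the solution is global, has only simple zeros, and depends continuously on $\gamma$ in $C^1_{\rm loc}$.

For $\lambda>0$ and $r\ge0$, define $\ell_\lambda(r)$ by requiring that $\{r<|x|<\ell_\lambda(r)\}$ have first eigenvalue $\lambda$; for $r=0$, use the ball. The function $\ell_\lambda$ is increasing and continuous. Continuity at $0$ holds because a point has zero capacity.

By Sturm comparison, $u$ has infinitely many zeros $r_j(\gamma)$. They are continuous in $\gamma$, and with $r_0=0$ they satisfy

$$r_{j+1}\le\ell_a(r_j)\quad(j\text{ even}),\qquad r_{j+1}\le\ell_b(r_j)\quad(j\text{ odd}).$$

Also $r_k(0)=\rho_k^-$. The numbers $\rho_j^+$ are obtained from $0$ by applying $\ell_b,\ell_a,\ell_b,\dots$ in turn.

By [7], every sufficiently small ball carries a positive Dirichlet solution of $-\Delta v=av+v^{p-1}$, and it is radial by [15]. So there are $\gamma_i>0$ with $r_1(\gamma_i)\to0$. It follows that $\limsup_ir_k(\gamma_i)\le\rho_{k-1}^+$ for every $k\geq1$.

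Choose $k\ge1$ with $\rho_{k-1}^-\le R<\rho_k^-$. Then $\rho_{k-1}^+<R$, by Lemma 6 if $k\ge2$ and trivially if $k=1$. By continuity, $r_k(\gamma)=R$ for some $\gamma>0$. The function $\gamma^{1/(p-2)}u$ solves (P). ∎

## 5. Nonexistence: proof of Theorem 3

Scaling preserves the energy and the ratio $b/a$, so assume $a=1/b$ with $b>1$ close to $1$.

The domain will be a network of rooms and tubes communicating through tiny windows. Where the solution is small, one kind of room cannot accept a positive input, and the other kind reverses the sign of its input. We show that every solution with $E\le c^*$ would send a positive input to a room of the first kind.

### 5.1. Two standard facts

**(R1)** Let $u$ solve (P) in any bounded domain, extend it by zero, and let $v\in\{u^+,u^-,|u|\}$. If $\int_{B_{2r}(x)}v^p\le\vartheta S^{N/2}$ with $\vartheta<1$, then

$$\sup_{B_r(x)}v\le C(N,b,\vartheta,r)\,\|v\|_{L^1(B_{2r}(x))}.$$

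Indeed, $-\Delta v\le(b+v^{p-2})v$ in $\mathbb R^N$. As in [6], test with $\zeta^2v\min(v,k)^{2s}$, where $\zeta$ is a cutoff. For small $s=s(\vartheta)>0$, the Sobolev inequality absorbs the critical term. This bounds $v^{p-2}$ locally in $L^{(1+s)N/2}$, and the local maximum principle [16, Theorem 4.1] applies.

**(R2)** Let $D$ be smooth and bounded, and let $\partial_{\mathbf n}$ denote the *inward* normal derivative. We say that $w\in L^1(D)$ solves $-\Delta w=f$ with boundary measure $\beta$ if

$$-\int_Dw\,\Delta\zeta=\int_Df\zeta+\int_{\partial D}\partial_{\mathbf n}\zeta\,d\beta$$

for all $\zeta\in C^1(\bar D)$ with $\zeta|_{\partial D}=0$ and $\Delta\zeta\in L^\infty$. Fix $q\in(1,\frac N{N-1})$. Then

$$|w|_q\le C\Big(\int_D|f|\operatorname{dist}(\cdot,\partial D)+|\beta|(\partial D)\Big).$$

Families for which the right side is bounded are precompact in $L^1(D)$; see [19, Chapter 1]. If $|f|\le C|w|$, the usual local $C^{1,\alpha}$ estimates hold up to the boundary away from $\operatorname{supp}\beta$.

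### 5.2. The rooms

Fix a smooth bounded convex domain $D_0$ with $\lambda_1(D_0)=1$ whose boundary contains two disjoint closed flat discs $\Gamma_1,\Gamma_2$. A *small room* is a translate of $D_0$, and a *large room* is a translate of $bD_0$. We keep the names $\Gamma_i$ for the corresponding discs. For $z\in\partial D$ and $\gamma\in\mathbb R$, consider

$$-\Delta w=g(w)\ \text{ in }D,\qquad w=\gamma\delta_z\ \text{ on }\partial D.\tag{9}$$

**Lemma 7.** *Let $b>1$ be close enough to $1$. Let $D$ be a room, let $z\in\Gamma_i$, and let $w\neq0$ solve (9). Then $\gamma\ne0$, and $\partial_{\mathbf n}w$ has a constant strict sign on $\Gamma_{3-i}$. If $D$ is small, then $\gamma<0$. If $D$ is large, this sign is opposite to that of $\gamma$.*

*Proof.* Rescale $D$ to $D_0$ and normalize $|w|_1=1$. The coefficients become $(a',b')=(b^{-1},b)$ for a small room and $(a',b')=(b,b^3)$ for a large room. Let $\varphi>0$ be the first eigenfunction of $D_0$, with $|\varphi|_1=1$. Testing with $\varphi$ gives

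$$\int\big[(b'-1)w^+-(a'-1)w^-\big]\varphi=-\gamma\,\partial_{\mathbf n}\varphi(z).\tag{10}$$

For a small room the left side is positive, so $\gamma<0$.

Consider any sequence of such solutions with $b\to1$. By (10), $\gamma\to0$. By (R2), a subsequence converges to $\pm\varphi$ in $L^1$, and in $C^1$ near $\Gamma_{3-i}$. For a large room, the left side of (10) divided by $b-1$ tends to $3\int\varphi^2$ if the limit is $\varphi$, and to $-\int\varphi^2$ if the limit is $-\varphi$. Since $\partial_{\mathbf n}\varphi>0$, the remaining assertions follow. ∎

Fix such a $b$. Call a constant *universal* if it depends only on $N$, $D_0$ and $b$.

By Lemma 7, (1) has no nonzero solution in a room. Hence there is a universal $e_0\in(0,S^{N/2}/2)$ such that every nontrivial solution of (P) in a room has $|u|_p^p\ge e_0$. Otherwise, normalizing a sequence of small solutions would produce a nonzero solution of (1).

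**Lemma 8.** *Given constants $K$ and $K_r$ $(0<r\le1)$, there is $\rho>0$ with the following property. Let $D$ be a room, let $\mu$ be a positive measure on $\mathbb R^N$ of mass at most $S^{N/2}$, and let $w$ satisfy $\|w\|_{L^1(D)}=1$ and $\|w\|_{L^q(D)}\le K$. Suppose that, whenever $r\le1$ and $\mu(\bar B_{2r}(x))\le\frac23S^{N/2}$, the function $w$ is $C^1$ on $\bar D\cap B_r(x)$, vanishes on $\partial D\cap B_r(x)$, and satisfies*

$$|w|\le K_r,\qquad|\Delta w|\le K_r|w|\qquad\text{in }D\cap B_r(x).$$

*Then $\partial_{\mathbf n}w$ exists and has a constant strict sign on some disc of radius $\rho$ in $\Gamma_1$.*

*Proof.* Suppose that pairs $(w_j,\mu_j)$ on a fixed room violate the conclusion for $\rho=1/j$. Pass to a vague limit $\mu$ of the $\mu_j$. At most one point $y$ has $\mu(\{y\})>S^{N/2}/2$. Every other point is the centre of a ball on which the stated bounds hold for all large $j$.

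So a subsequence converges to some $w$ in $C^1_{\rm loc}(\bar D\setminus\{y\})$. By the $L^q$ bound it also converges in $L^1$. Thus $w\ne0$, and $|\Delta w|\le C|w|$ locally on $\bar D\setminus\{y\}$.

If $\partial_{\mathbf n}w$ vanished on $\Gamma_1\setminus\{y\}$, extension by zero and unique continuation would give $w=0$. So $\partial_{\mathbf n}w\neq0$ on some closed disc in $\Gamma_1\setminus\{y\}$. The same then holds for $w_j$ when $j$ is large, a contradiction. ∎

We take for $K$ and $K_r$ the universal constants that arise in Case 1 of §5.5. Then $\rho$ is universal, and we may assume it is smaller than the radii of the discs $\Gamma_i$.

### 5.3. The domain

On each of the two model rooms, mark $2d$ points in the interiors of $\Gamma_1$ and $\Gamma_2$, called *ports*. Label $d$ of them "small" and $d$ of them "large". With $d$ large, we arrange that every disc of radius $\rho$ in either $\Gamma_i$ contains more than $S^{N/2}/e_0$ ports of each label.

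Take a finite connected graph of girth at least $20$ whose vertices are labelled "small" or "large", each vertex having $d$ neighbours of each label. To obtain one, label the complete bipartite graph $K_{2d,2d}$ in this way and pass to a finite cover of large girth. Such covers exist because free groups are residually finite.

For each vertex, place a room of the corresponding kind, with mutual distances greater than $4$. For each edge, join the two rooms by a *tube*, that is, a smooth bounded domain $T$ disjoint from the rooms. Since $N\ge3$, we can arrange the following.

* The tubes have disjoint closures, and $\bar T$ meets the closures of only the two rooms it joins.
* Each port $z$ is used by exactly one tube, which leads to a room of the kind given by the label of $z$. Near $z$, the room and the tube are the two open halves of a ball centred at $z$.
* Each tube is so thin that $b|T|^{2/N}<S$ and

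$$(S-b|T|^{2/N})^{N/2}>S^{N/2}-e_0.\tag{11}$$

By the Sobolev inequality, $\lambda_1(T)>b$, and nontrivial solutions of (P) in $T$ have $|u|_p^p>e_0$. The maximum principle and Hopf's lemma show that **tubes preserve signs**: if $w$ solves (9) in $T$, with $z$ one port and $\gamma\neq0$, then $\partial_{\mathbf n}w$ at the other port has the strict sign of $\gamma$.

Rooms and tubes are called *cells*. Let $\omega_z$ be the open flat disc of radius $\eta$ centred at the port $z$. The union $\Omega_\eta$ of all cells and all windows $\omega_z$ is a bounded domain.

Suppose that, along a sequence $\eta\to0$, there are nontrivial solutions $u_\eta$ in $\Omega_\eta$ with $|u_\eta|_p^p\le S^{N/2}$. We derive a contradiction, passing to subsequences freely.

Let $|u_\eta|^p\,dx\rightharpoonup\mu$. At most one point $x_*$ has $\mu(\{x_*\})=S^{N/2}$. Near every other point, (R1) applies to $|u_\eta|$.

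### 5.4. Propagation of signs

Put $f_\eta(z)=\int_{\omega_z}|u_\eta|$ and $\tau=\eta^N$.

**Lemma 9.** *Let $z\ne x_*$ be the port between cells $D$ and $D'$, and suppose $\|u_\eta\|_{L^1(D\cup D')}=O(M_\eta)$. Then $f_\eta(z)\le C\tau M_\eta$.*

*Suppose also that $u_\eta/M_\eta$ tends to $w$ in $L^1(D)$ and to $0$ in $L^1(D')$, and that $\partial_{\mathbf n}w(z)\ne0$. Then, for small $\eta$, we have $u_\eta\,\partial_{\mathbf n}w(z)\ge0$ on $\omega_z$ and $f_\eta(z)\ge\tau M_\eta/C$.*

*Proof.* By (R1), $u_\eta/M_\eta$ and its Laplacian are bounded in $B\cap\Omega_\eta$, where $B$ is a small fixed ball centred at $z$. On each half of $B$, let $y$ be the harmonic function equal to $u_\eta$ on $\omega_z$ and to $0$ on the rest of the boundary. Then $y\in H^1_0(B\cap\Omega_\eta)$.

The function $(u_\eta-y)/M_\eta$ is bounded, has bounded Laplacian in each half, and vanishes on the whole flat face. So it is bounded in $C^{1,\alpha}$ near $z$ on each side. Let $k_\eta$ be the sum of the two inward normal derivatives of $u_\eta-y$. Then $|k_\eta|\le CM_\eta$ on $\omega_z$. Since $u_\eta$ solves the equation across $\omega_z$,

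$$\int_B\nabla y\cdot\nabla\psi=\int_{\omega_z}k_\eta\psi\qquad\text{for all }\psi\in H^1_0(B\cap\Omega_\eta).\tag{12}$$

Taking $\psi=y$ gives $|\nabla y|_2^2\le CM_\eta f_\eta(z)$. The trace Sobolev inequality and Hölder's inequality give $f_\eta(z)^2\le C\tau|\nabla y|_2^2$. These two inequalities prove the upper bound, and show that $y/M_\eta\to0$ in $H^1$.

Under the additional hypothesis, it follows that $k_\eta/M_\eta\to\partial_{\mathbf n}w(z)$ uniformly on $\omega_z$. Say this limit is positive. Taking $\psi=y^-$ in (12) gives $y\ge0$. Taking a bump function scaled to $B_\eta(z)$ gives

$$M_\eta\eta^{N-1}\le C\eta^{(N-2)/2}|\nabla y|_2.$$

Hence $\tau M_\eta^2\le C|\nabla y|_2^2\le CM_\eta f_\eta(z)$. ∎

Call a cell $D$ *quiet* if $\mu(\bar D)<e_0$. In that case $x_*\notin\bar D$, so $u_\eta$ is uniformly bounded on $D$. Its weak limit lies in $H_0^1(D)$ and solves (P) there with $|u|_p^p<e_0$, so it is zero. Consequently,

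$$\|u_\eta\|_{L^1(D)}\le C\sum_{z\text{ port of }D}f_\eta(z)\qquad\text{for quiet }D.\tag{13}$$

Indeed, if (13) failed, then by (R2) the functions $u_\eta/\|u_\eta\|_{L^1(D)}$ would converge to a nonzero solution of (1) in $D$. The critical term disappears in this limit because $|u_\eta|^{p-2}$ is bounded and tends to zero in measure.

Regard the cells as the vertices of a graph whose edges are the ports. This graph has girth at least $40$. The *branch* at a port $z_0$ of a cell $D^0$ consists of the cells reached from $D^0$ through $z_0$ in $1$ to $11$ steps without backtracking. A branch is *quiet* if all its cells are quiet. Put

$$m_\eta=\max_D\|u_\eta\|_{L^1(D)}>0 .$$

**Lemma 10.** *Let $D^0,D^1,\dots$ be a path without backtracking into a quiet branch, and let $z_j$ be the port between $D^j$ and $D^{j+1}$. Let $0\le j\le4$. Suppose that $u_\eta/(m_\eta\tau^j)\to w^j$ in $L^1(D^j)$ and that $\partial_{\mathbf n}w^j(z_j)\neq0$.*

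*Then $u_\eta/(m_\eta\tau^{j+1})$ converges in $L^1(D^{j+1})$ to a nonzero solution $w^{j+1}$ of (9) with $z=z_j$. Here $\gamma\ne0$ has the sign of $\partial_{\mathbf n}w^j(z_j)$.*

*Proof.* Let $x_i$ be the largest value of $\|u_\eta\|_{L^1(D)}/m_\eta$ among the cells reached from $D^0$ in $i$ steps through $z_0$. All $x_i$ are at most $1$. By (13) and Lemma 9,

$$x_i\le C\tau(x_{i-1}+x_i+x_{i+1})\qquad(1\le i\le11).$$

Iterating gives $x_i\le C\tau^{\min(i,12-i)}$.

By Lemma 9, $u_\eta$ has the stated sign on $\omega_{z_j}$, and $f_\eta(z_j)$ is comparable to $m_\eta\tau^{j+1}$. At the other ports of $D^{j+1}$ we have $f_\eta=O(m_\eta\tau^{j+2})$. So the boundary values of $u_\eta/(m_\eta\tau^{j+1})$ converge to $\gamma\delta_{z_j}$ with $\gamma$ as stated. Pass to the limit using (R2). The limit is nonzero because $\gamma\ne0$. ∎

### 5.5. The contradiction

Choose a sign $\sigma$ such that $v_\eta=(\sigma u_\eta)^+$ satisfies $|v_\eta|_p^p\le S^{N/2}/2$. Put

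$$w_\eta=u_\eta/m_\eta,\qquad L_\eta=1+\sup_x\|w_\eta\|_{L^1(B_2(x))}.$$

The sequence $L_\eta$ is bounded. By (R1), $v_\eta\le C$ and $\sigma w_\eta\le CL_\eta$, with $C$ universal.

In a cell $D$, test the equation with the solution $\zeta$ of $-\Delta\zeta=1$, $\zeta|_{\partial D}=0$:

$$\int_Dw_\eta-\int_Dg(w_\eta)\zeta=\int_D|u_\eta|^{p-2}w_\eta\,\zeta+\int_{\partial D}w_\eta\,\partial_{\mathbf n}\zeta .$$

The left side is bounded. After multiplication by $\sigma$, both integrands on the right are bounded above by $C_DL_\eta$. Hence they are also bounded in $L^1$ by $C_DL_\eta$. Since $\zeta$ is comparable to $\operatorname{dist}(\cdot,\partial D)$, (R2) gives

$$\|w_\eta\|_{L^q(D)}\le C_DL_\eta,\tag{14}$$

where $C_D$ is universal if $D$ is a room. Moreover, $w_\eta\to w$ in $L^1$ on every cell, and $\max_D\|w\|_{L^1(D)}=1$.

By (R1), $w$ is locally bounded on $\bar D\setminus\{x_*\}$ and locally satisfies $|\Delta w|\le C|w|$ there. It vanishes on $\partial D$ away from the ports and $x_*$. The ports other than $x_*$ are removable singularities, by odd reflection and boundedness. So $w\in C^1(\bar D\setminus\{x_*\})$.

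**Case 1: $w=0$ in every tube.** Then $\|w\|_{L^1(D^0)}=1$ for some room $D^0$. A ball of radius $2$ meets at most one room, so $\limsup L_\eta\le2$. By (14), and by (R1) with $\vartheta=3/4$, the pair $(w,\mu)$ satisfies the hypotheses of Lemma 8 with universal constants $K$ and $K_r$. In particular, these constants do not depend on the ports, the graph or the tubes.

Thus $\partial_{\mathbf n}w$ has a constant strict sign on a disc of radius $\rho$. This disc contains more than $S^{N/2}/e_0$ ports of each label, and their branches have disjoint closures. So for each label there is a port in the disc whose branch is quiet. We now apply Lemma 10 repeatedly.

* If the sign is positive, follow a tube to a small room. Since tubes preserve signs, we obtain a nonzero solution of (9) in that room with $\gamma>0$. This contradicts Lemma 7.
* If the sign is negative, follow a tube to a large room. By Lemma 7, the limit there has positive normal derivative on the disc through which we did not enter. From that disc, follow a tube to a small room. Again $\gamma>0$, contradicting Lemma 7.

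**Case 2: $w\ne0$ in some tube $T$.** Let $\chi$ be a cutoff vanishing near the two ports of $T$. Testing on $T$ with $\chi^2v_\eta$ gives

$$\Big(S-b|T|^{2/N}-\Big(\int_Tv_\eta^p\Big)^{2/N}\Big)\|\chi v_\eta\|_{L^p(T)}^2\le\sup_Tv_\eta^2\int_T|\nabla\chi|^2 .$$

By (11), the factor in parentheses is bounded below by a positive constant. Divide by $m_\eta^2$ and let $\eta\to0$. Then let $\chi\to1$ with $\int|\nabla\chi|^2\to0$. We obtain $\sigma w\le0$ in $T$.

If $\mu(\bar T)\le S^{N/2}-e_0$, then $x_*\notin\bar T$, and the same argument applied to $|u_\eta|$ would give $w=0$ in $T$. Hence $\mu(\bar T)>S^{N/2}-e_0$, and so $\mu(\mathbb R^N\setminus\bar T)<e_0$.

Choose a port $z_0$ of $T$ whose room does not contain $x_*$ in its closure. Since $\mu$ is absolutely continuous away from $x_*$, the branch of $D^0=T$ at $z_0$ is quiet. By the strong maximum principle and Hopf's lemma, $\partial_{\mathbf n}w(z_0)\ne0$.

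Lemma 10 gives a nonzero solution $w^1$ of (9) in the adjacent room. By Lemma 7, $\partial_{\mathbf n}w^1$ has a constant strict sign on the other disc of that room. Continue from that disc as in Case 1. A contradiction is reached at $D^3$ or $D^5$, within the range of Lemma 10.

Both cases are impossible. So for all small $\eta$, problem (P) in $\Omega_\eta$ has no nontrivial solution with $E(u)\le c^*$. ∎
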